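# Entanglement in Molecules from the One-Particle Density Matrix: From a single bond to delocalized bonding

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal two-center bond carries the orbital entanglement $2\ln2$. We extend this observation to an inequality valid for all fermionic states, pure or mixed, and for any number of atoms. The relative entropy of entanglement is at least half the total correlation of the free state with the same one-particle density matrix. For real free states the bound is attained per molecule in a large sample. This gives a closed formula for the entanglement among arbitrary groups of orbitals in Hartree–Fock and Hückel states, with or without superselection rules. It also gives the exact minimum of the entanglement at every bond order. The value $2\ln2$ per electron pair turns out to survive delocalization: the $\pi$ system of Hückel benzene carries exactly $3\times2\ln2$.

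## I. Introduction

Chemical bonding and entanglement both describe what atoms share. Ding, Knecht, Zimborás and Schilling [1] made this parallel quantitative. They showed that a doubly occupied bonding orbital yields the entanglement $2\ln2$ between two atomic-like orbitals, and that entanglement is proportional to bond order for a family of ideal determinants. For actual molecules their evidence was numerical. In benzene the entanglement of neighboring orbitals fell well short of the ideal value. Three questions remained: what holds for correlated states, for the mixed states of molecular fragments, and for more than two centers?

Later work has answered parts of them. A closed formula exists for two orbitals, given spin symmetry and a superselection rule (SSR) [2]. Maximally entangled atomic orbitals recover bonding patterns numerically [3]. Aliverti-Piuri, Liebert and Schilling [4] maximized the bipartite entanglement of Slater determinants over orbital rotations, and treated the total correlation of mixed and multipartite free states. For mixed free states there are bounds on the negativity [5] and exact formation values for particular two-mode states [6]. For bosons, Gaussian extremality and the entanglement cost are much better understood [7,8]. To our knowledge, no formula has been available for the relative entropy of entanglement of general free fermionic states.

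Our main result is

$$\tfrac12I(\gamma)\le E^\infty(\rho)\le\tfrac12I(\rho).$$

Here $E^\infty$ is the entanglement per molecule, $I(\rho)$ is the total correlation, and $I(\gamma)$ is an explicit function of the one-particle reduced density matrix (1RDM). The lower bound holds for every state and the upper bound for every real state. They coincide for real free states.

The upper bound pairs a state with its complex conjugate, an idea familiar from nonadditivity examples [9]. Ref. [10] recently established multiplicativity of product-state overlaps under this pairing and obtained the regularized entanglement of antisymmetric projectors. Since the upper bound is not specific to fermions and is close in spirit to that work, we claim no priority for it. Our main contribution is the lower bound and the resulting closed formula. No result of Ref. [10] is used.

Section II introduces the concepts and Section III presents the main result. Sections IV and V apply it to model bonds and to $\pi$ systems. The two longer proofs are given in the appendices.

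## II. Concepts

### A. Geometry of quantum states

Let the one-particle space of $M$ spin-orbitals be divided into $q$ parts, $V=V_1\oplus\dots\oplus V_q$, of dimensions $m_i$. The wedge product identifies the Fock space $\mathcal F(V)$ with $\bigotimes_i\mathcal F(V_i)$. States commute with the total number parity.

A *product vector* is $x=x_1\wedge\dots\wedge x_q$, where each $x_i\in\mathcal F(V_i)$ has definite parity. Mixtures of normalized product vectors form the separable set $\mathcal D_{\rm sep}$ [11]. With $S(\rho\|\sigma)=\mathrm{Tr}\,\rho(\ln\rho-\ln\sigma)$, total correlation and entanglement are

$$I(\rho)=\sum_iS(\rho_i)-S(\rho),\qquad E(\rho)=\min_{\sigma\in\mathcal D_{\rm sep}}S(\rho\|\sigma).\tag1$$

Ref. [1] uses three variants of $E$. The first, $E^0$, drops the parity condition on the $x_i$. The others are $E^{\rm P}(\rho)=E^0(\rho^{\rm P})$ and $E^{\rm N}(\rho)=E^0(\rho^{\rm N})$, where the superscripts denote dephasing of the local parities or particle numbers.

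Either dephasing maps the larger separable set into $\mathcal D_{\rm sep}$. For dephased $\sigma$ one has $S(\rho\|\sigma)=S(\rho^X\|\sigma)+S(\rho^X)-S(\rho)$, with $X={\rm P,N}$. Data processing therefore gives

$$E^{\rm N}\le E^{\rm P}\le E^0\le E,\qquad E-E^{\rm P}\le(q-1)\ln2,\qquad E-E^{\rm N}\le\sum_i\ln(m_i+1).\tag2$$

Now take $n$ molecules, and let party $i$ hold part $i$ of each. Since $E$ is subadditive, the entanglement per molecule

$$E^\infty(\rho)=\lim_{n\to\infty}\tfrac1nE(\rho^{\otimes n})\le E(\rho)\tag3$$

exists, with $\otimes$ the fermionic product. The differences in Eq. (2) grow at most like $\ln n$. Hence all four measures lead to the same $E^\infty$.

### B. Free states

The 1RDM is $\gamma_{jl}=\mathrm{Tr}\,\rho f_l^\dagger f_j$, and $\gamma_i$ is its diagonal block on $V_i$. For a one-particle operator $X$, let $\Gamma(X)=\bigoplus_r\wedge^rX$. The free state with 1RDM $\gamma$ is

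$$\hat\gamma=\det(1-\gamma)\,\Gamma\big(\gamma(1-\gamma)^{-1}\big),$$

extended by continuity to eigenvalues $0$ and $1$. Slater determinants are free, and so are all marginals of free states.

With $h(p)=-p\ln p-(1-p)\ln(1-p)$, the entropy of $\hat\gamma$ is $s(\gamma)=\mathrm{Tr}\,h(\gamma)$. This is the largest entropy compatible with $\gamma$. We write

$$I(\gamma)\equiv I(\hat\gamma)=\sum_is(\gamma_i)-s(\gamma).\tag4$$

A state is *real* if its matrix is real in the occupation basis of orbitals adapted to the partition. For a nonrelativistic molecule without magnetic field, described in real orbitals, this covers nondegenerate eigenstates, thermal states and all their marginals.

## III. Entanglement from the one-particle density matrix

### A. Main result

**Theorem 1.** *For every state $\rho$ with 1RDM $\gamma$ and every partition,*

$$E(\rho)\ge E^\infty(\rho)\ge\tfrac12I(\gamma).\tag5$$

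*If $\rho$ is real, then $E^\infty(\rho)\le\frac12I(\rho)$. In particular, every real free state satisfies*

$$E^\infty(\hat\gamma)=\frac12\Big[\sum_i\mathrm{Tr}\,h(\gamma_i)-\mathrm{Tr}\,h(\gamma)\Big].\tag6$$

Thus, for every real $\gamma$, Eq. (5) is the best lower bound on $E^\infty$ that the 1RDM can provide. At fixed real 1RDM, electron correlation can only increase $E^\infty$. Since $S(\rho_i)\le s(\gamma_i)$, the increase for a real state is at most $\frac12[s(\gamma)-S(\rho)]$, which is half its nonfreeness [12].

The lower bound rests on an inequality of the type of Finner's generalized Hölder inequality [13].

**Theorem 2.** *Let $\Psi$ be a normalized Slater determinant with marginals $\rho_1,\dots,\rho_q$. Every product vector satisfies*

$$|\langle\Psi|x_1\wedge\dots\wedge x_q\rangle|^2\le\prod_i\langle x_i|\sqrt{\rho_i}|x_i\rangle.\tag7$$

The $x_i$ may be arbitrarily correlated within their parts. Theorem 2 is proved in Appendix A, and the upper bound of Theorem 1 in Appendix B.

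### B. Derivation of the lower bound

Fix a reference 1RDM $0<\mu<1$ and put $\omega=\bigotimes_i\hat\mu_i$. Let $\Psi$ be the Slater determinant on $V\oplus V'$, with $V'\cong V$, whose 1RDM is the projector

$$\begin{pmatrix}\mu&\sqrt{\mu(1-\mu)}\\ \sqrt{\mu(1-\mu)}&1-\mu\end{pmatrix}.$$

It purifies $\hat\mu$, and its marginal $\rho'$ on $V'$ is invertible.

For a product vector $x$, the vector $z=\rho'^{-1/2}(\langle x|\otimes1)\Psi$ has definite parity. By the Schmidt decomposition, both $\langle x\wedge z|\Psi\rangle$ and $\langle z|\sqrt{\rho'}|z\rangle$ equal $\langle x|\sqrt{\hat\mu}|x\rangle$. Theorem 2 for $q+1$ parts thus gives

$$\langle x|\sqrt{\hat\mu}|x\rangle\le\langle x|\sqrt\omega|x\rangle.\tag8$$

Complex powers of $\omega$ map product vectors to product vectors. So for all $\sigma\in\mathcal D_{\rm sep}$ and real $t$,

$$\mathrm{Tr}\big[\sigma\,\omega^{-(1+it)/4}\sqrt{\hat\mu}\;\omega^{-(1-it)/4}\big]\le1.\tag9$$

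The three-matrix Golden–Thompson inequality [14] states that, for Hermitian $H_1,H_2,H_3$,

$$\mathrm{Tr}\,e^{H_1+H_2+H_3}\le\int dt\,\beta(t)\,\mathrm{Tr}\big[e^{H_1}e^{(1+it)H_2/2}e^{H_3}e^{(1-it)H_2/2}\big],$$

where $\beta(t)=\frac\pi2(1+\cosh\pi t)^{-1}$ is a probability density. It suffices to consider invertible $\sigma$. With $H=\frac12(\ln\hat\mu-\ln\omega)$, Eq. (9) gives $\mathrm{Tr}\,e^{\ln\sigma+H}\le1$. The Gibbs variational principle then yields $S(\rho\|\sigma)\ge\mathrm{Tr}\,\rho H$.

Applying this to $\rho^{\otimes n}$, with $n$ copies of the reference, we obtain

$$E^\infty(\rho)\ge\tfrac12\mathrm{Tr}\,\rho\,(\ln\hat\mu-\ln\omega).\tag{10}$$

Now $\mathrm{Tr}\,\rho\ln\hat\mu=\mathrm{Tr}[\gamma\ln\mu+(1-\gamma)\ln(1-\mu)]$, and likewise for each block. Choosing $\mu=(1-\epsilon)\gamma+\epsilon/2$ and letting $\epsilon\to0$ proves Eq. (5). ∎

## IV. Analytical examples

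### A. Single electron state

For $\cos\theta|1,0\rangle+\sin\theta|0,1\rangle$, Eq. (6) gives $E^\infty=h(\cos^2\theta)$. This is the value found in Ref. [1] without SSR. Either SSR reduces the single-molecule entanglement to zero, but the loss disappears in a large sample, as expected from Ref. [11].

### B. Covalent bond of arbitrary order

Let two atoms contribute $K$ orthonormal spatial orbitals each, $\psi_{L,j}$ and $\psi_{R,j}$. The bonding and antibonding orbitals are $(\psi_{L,j}\pm\psi_{R,j})/\sqrt2$. As in Ref. [1], the bond order is $b=\frac12(N_{\rm bond}-N_{\rm antibond})$.

**Corollary.** *Every state of bond order $b$ satisfies*

$$E\ge E^\infty\ge2K\Big[\ln2-h\Big(\frac12+\frac b{2K}\Big)\Big].\tag{11}$$

*For each $b\in[-K,K]$, some state attains equality in both inequalities.*

*Proof.* Put $p=\frac12+\frac b{2K}$. In Eq. (10), let $\mu$ have eigenvalue $p$ on all bonding and $1-p$ on all antibonding spin-orbitals. Then $\omega$ is maximally mixed, and

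$$\mathrm{Tr}\,\rho\ln\hat\mu=(2K+2b)\ln p+(2K-2b)\ln(1-p)=-4Kh(p).$$

This gives Eq. (11). The endpoints follow by a limit in $\mu$.

For equality, place one electron in each of the $2K$ pairs of spin-orbitals. Independently for each pair, let it be bonding with probability $p$ and antibonding otherwise. The relative entropy of this state to the separable state with $p=\frac12$ is the right-hand side of Eq. (11). ∎

At $b=K$ we recover the value $2K\ln2$ of Ref. [1]. For $0<b<K$ the minimum is strictly convex in $b$ and lies below the linear law $2b\ln2$, which therefore does not extend to general states.

## V. Results for π systems

All numbers in this section are either quoted from Ref. [1] or obtained by evaluating Eqs. (6) and (11).

### A. Ethylene

Ref. [1] reports an antibonding occupation of about $0.03$ electron pairs, so $b\approx0.94$. From this number alone, Eq. (11) guarantees $E^\infty\gtrsim0.81\times2\ln2$. The reported entanglement of the correlated state is $0.95\times2\ln2$.

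For any real two-orbital state, Theorem 1 also gives $E^\infty/\ln4\le I/\ln16$, with equality for free states. This is consistent with the near equality of normalized entanglement and mutual information found for many bonds in Ref. [3].

### B. Polyenes

Let each of $d$ spatial orbitals be one party. For a real closed-shell determinant with orbital populations $n_i\in[0,2]$, Eq. (6) becomes

$$E^\infty=\sum_{i=1}^dh(n_i/2).\tag{12}$$

In the Hückel model of a neutral closed-shell alternant hydrocarbon, all $n_i$ equal $1$ [15]. Then

$$E^\infty=\frac d2\times2\ln2.\tag{13}$$

Each $\pi$ electron pair contributes exactly $2\ln2$, however strongly it is delocalized. For a real correlated state with all $\gamma_i=\frac12$, Theorem 1 gives

$$d\ln2-\tfrac12s(\gamma)\le E^\infty\le d\ln2.$$

We can also decide when the localized orbitals of Ref. [1] are optimal. For any real $N$-electron state in any real orbital basis, concavity of $h$ gives

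$$E^\infty\le\tfrac12\sum_is(\gamma_i)\le d\,h(N/2d).$$

By Eq. (12), a real closed-shell determinant attains this maximum exactly when its orbitals are equally populated. The same condition was found for the total correlation of free states in Ref. [4]. Here it characterizes maximal multipartite entanglement.

### C. Benzene

In Hückel benzene the ortho, meta and para bond orders are $\frac23$, $0$ and $-\frac13$. Every two-orbital marginal is a mixed free state with half-filled orbitals, so Eq. (6) gives the following values.

| Parties | $E^\infty$ | $E^\infty/(2\ln2)$ |
|---|---|---|
| ortho pair | $2[\ln2-h(1/6)]$ | $0.350$ |
| meta pair | $0$ | $0$ |
| para pair | $2[\ln2-h(1/3)]$ | $0.082$ |
| all six orbitals | $6\ln2$ | $3$ |

The ortho value is close to the $0.33$ that Ref. [1] obtained for $E^0$ in a correlated state. Summed over all pairs, the entanglement accounts for only $2.35$ bonds. The entanglement among all six orbitals accounts for exactly three, the same as in a Kekulé structure.

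## VI. Summary and Conclusion

The value $2\ln2$ for a covalent bond is a special case of a general law. The entanglement of any fermionic state is at least half the total correlation computed from its 1RDM, and real mean-field states attain this bound per molecule. The law covers correlated and mixed states, polar and multiple bonds, and any number of centers. Evaluating it requires only the eigenvalues of $\gamma$ and of its diagonal blocks.

Two limits should be kept in mind. First, Eq. (6) concerns the entanglement per molecule. For one molecule $E$ obeys the lower bound as it stands, whereas $E^0$, $E^{\rm P}$ and $E^{\rm N}$ are guaranteed to obey it only up to the constants in Eq. (2). Second, our proof of the upper bound needs real states. We leave open whether Eq. (6) holds in a magnetic field.

## Appendix A: Proof of the overlap inequality

The strategy combines doubling arguments for Gaussian optimizers [16] with a cavity step [17]. We remove a small random fraction of many copies, show that the removed part behaves like a free state, and reflect the remainder. Below, ${\rm poly}(n)$ denotes a factor bounded by a polynomial that depends only on the single-copy system.

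We use skew Howe duality [18]. Under $U(d)\times U(n)$, the space $\mathcal F(\mathbb C^d\otimes\mathbb C^n)$ is the multiplicity-free sum of $W_\lambda\otimes W'_{\lambda^T}$. Here $\lambda$ runs over Young diagrams with at most $d$ rows and $n$ columns, and $W,W'$ are the corresponding irreducible representations. For fixed $d$, Weyl's formula gives $\sum_\lambda\dim W_\lambda\le{\rm poly}(n)$.

### 1. Preparations

Let $P$ be the 1RDM of $\Psi$, with diagonal blocks $\gamma_i$. An eigenmode of $\gamma_i$ with eigenvalue $0$ or $1$ factors out of $\Psi$. Projecting $x_i$ onto the corresponding occupation changes neither side of Eq. (7). So we may delete such modes and assume $0<\gamma_i<1$.

Replacing $\Psi$ by $\Psi\wedge\bar\Psi$ and $x_i$ by $x_i\wedge\bar x_i$ squares both sides. The matrix $P\oplus\bar P$ becomes real after a unitary on the copy index, which respects the partition. So we may assume that $\Psi$ is real.

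Define

$$T=\Big(\bigotimes_i\rho_i^{-1/4}\Big)\Psi,$$

which is a multiple of a real Slater determinant. Let $T^{(n)}$ be the wedge product of $n$ copies. For $u\in U(n)$ acting on the copy index, $\Gamma(u)$ changes $T^{(n)}$ only by a phase. Put

$$\Lambda_n=\max|\langle T^{(n)}|y_1\wedge\dots\wedge y_q\rangle|^2,$$

the maximum being over unit vectors $y_i\in\mathcal F(V_i\otimes\mathbb C^n)$ of definite parity. Theorem 2 states that $\Lambda_1\le1$.

Definite parity ensures $\Lambda_{n+n'}\ge\Lambda_n\Lambda_{n'}$, and $\Lambda_n\le\|T\|^{2n}$. Hence $\chi=\lim\frac1n\ln\Lambda_n$ exists, is finite, and is at least $\ln\Lambda_1$. It remains to show that $\chi\le0$.

### 2. Free trial states

**Lemma 1.** *For all 1RDMs $0<\tau_i<1$ on $V_i$, one has $\langle T|\bigotimes_i\sqrt{\hat\tau_i}|T\rangle\le1$.*

*Proof.* Put $G=\bigoplus\gamma_i$, $P_o=P-G$ and $g=\sqrt{G(1-G)}$. Since $P^2=P$, the block-diagonal part of $P_o^2$ is $g^2$. Define

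$$t=G(1-G)^{-1},\qquad w=\bigoplus_i\tau_i(1-\tau_i)^{-1},\qquad D=t^{-1/4}w^{1/2}t^{-1/4}.$$

Because $\langle\Psi|\Gamma(D)|\Psi\rangle=\det(1-P+PD)$, the claim reads

$$\det(1-P+PD)\le[\det(1-G)\det(1+w)]^{1/2}.\tag{A1}$$

The matrix $Z=1+G(D-1)=(1-G)(1+tD)$ has positive determinant. The matrix $Q=(D-1)Z^{-1}$ is Hermitian and block diagonal. The left side of (A1) equals $\det Z\,\det(1+P_oQ)$. Moreover,

$$Z+ig(D-1)=(\sqrt{1-G}-i\sqrt G)\,\sqrt{1-G}\,(1+it^{1/2}D).$$

The first factor is unitary, and $t^{1/2}D$ is similar to $w^{1/2}$. So the right side of (A1) equals $\det Z\,|\det(1+igQ)|$.

Write $\kappa=g^{-1/2}P_og^{-1/2}$ and $g^{1/2}Qg^{1/2}=\tan\vartheta$, with $\vartheta$ Hermitian, block diagonal and $\|\vartheta\|<\pi/2$. The ratio of the two sides of (A1) is then $|\det L|$, where

$$L=\cos\vartheta+|\sin\vartheta|^{1/2}\,\kappa\,|\sin\vartheta|^{1/2}\,\mathrm{sgn}\,\vartheta.$$

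Consider the map that sends a block-diagonal $X$ to the block-diagonal part of $\kappa X\kappa$. It is positive, self-adjoint for the Hilbert–Schmidt product, and fixes $g>0$. Every Hermitian $X$ lies between $-cg$ and $cg$ for some $c$, so the iterates stay bounded. The spectral radius is thus at most one, which gives $\mathrm{Tr}\,X\kappa X\kappa\le\mathrm{Tr}\,X^2$.

As $\kappa$ has vanishing diagonal blocks,

$$\mathrm{Tr}\,L^\dagger L=\mathrm{Tr}\cos^2\vartheta+\mathrm{Tr}\big(|\sin\vartheta|\,\kappa\big)^2\le\mathrm{Tr}\,1.$$

The inequality of arithmetic and geometric means gives $|\det L|\le1$. ∎

### 3. Random subspaces of copies

**Lemma 2.** *Fix $m$ and $0<\delta<\frac12$. Let $y\in\mathcal F(\mathbb C^m\otimes\mathbb C^n)$ be a unit highest-weight vector of $U(m)$ with weight $\lambda$. Put $\nu=\mathrm{diag}(\lambda)/n$ and $\tau=\delta+(1-2\delta)\nu$. Let $\alpha_u$ be the marginal of $\Gamma(u)y$ on the last $k\le n/2$ copies, and set*

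$$R(u)=\mathrm{Tr}\big[\big(\alpha_u(\hat\tau^{\otimes k})^{-1/2}\big)^2\big].$$

*Then the Haar average over $U(n)$ obeys*

$$\int du\,R(u)\le{\rm poly}(n)\,(1-2\delta)^{-mk}e^{Ck^2/n},\tag{A2}$$

*where $C$ depends only on $m$ and $\delta$.*

*Proof.* **Two replicas.** Let $y\wedge y'$ be two replicas of $y$, in $\mathcal F(\mathbb C^{2m}\otimes\mathbb C^n)$. Let $J$ map each mode $e_j$ to its replica $e_j'$, and $e_j'$ to $-e_j$. In the occupation basis one checks that $\mathrm{Tr}[(\alpha\otimes\beta)\Gamma(J)]=\mathrm{Tr}\,\alpha\beta$ for even operators $\alpha,\beta$. Hence

$$\int du\,R(u)=\mathrm{Tr}\,\varrho\,B^{\otimes k},\qquad B=(\hat\tau^{-1/2}\otimes\hat\tau^{-1/2})\,\Gamma(J),$$

where $\varrho$ is the $U(n)$ average of the state $y\wedge y'$.

**Concentration.** Let $H$ run over the Hermitian $2m\times2m$ matrices $|j\rangle\langle j|$, $|j\rangle\langle l|+{\rm h.c.}$ and $i|j\rangle\langle l|+{\rm h.c.}$, with $j<l$. Let $\hat H$ be the one-body operator of $H\otimes1_n$. It commutes with $U(n)$. We claim that for all real $s$,

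$$\mathrm{Tr}\,\varrho\,e^{s\hat H}\le\exp\big[ns\,\mathrm{Tr}\,H(\nu\oplus\nu)+ns^2/2\big].\tag{A3}$$

For diagonal $H$, the vector $y\wedge y'$ is an eigenvector of $\hat H$. If $j$ and $l$ lie in the same replica, $y$ is a spin coherent state for the associated $SU(2)$. The expectation is then $(\cosh s)^{\lambda_j-\lambda_l}\le e^{ns^2/2}$.

If they lie in different replicas, $\hat H=\frac12\sum_{r=1}^{2n}ia_rb_r$, with distinct Majorana operators $a_r$ in the first replica and $b_r$ in the second. Put $\zeta=\tanh(s/2)$, and write $a_A$ for the ordered product over a subset $A$. Only even subsets have nonzero expectation, so

$$\langle e^{s\hat H}\rangle\le\cosh^{2n}(s/2)\sum_{A\ \rm even}\zeta^{|A|}\,|\langle a_A\rangle\langle b_A\rangle|.$$

For even $A$ one has $|\langle a_A\rangle|^2=i^{|A|}\langle a_A\rangle^2$. Using an ordinary tensor product,

$$\sum_{A\ \rm even}\zeta^{|A|}|\langle a_A\rangle|^2=\langle y\otimes y|\prod_r(1+i\zeta\,a_r\otimes a_r)|y\otimes y\rangle\le(1+\zeta^2)^n,$$

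since each factor has norm $\sqrt{1+\zeta^2}$. This is the device behind the fermionic partial transpose [19]. The same bound holds for the $b_r$. Cauchy–Schwarz now gives $\langle e^{s\hat H}\rangle\le\cosh^ns$, which proves (A3).

**Expansion in determinants.** We follow the idea of the postselection technique [20]. The canonical purification of $\varrho$ is $U(n)$ invariant. A particle–hole transformation of the purifying system turns it into a unit vector $\Xi\in\mathcal F(\mathbb C^{4m}\otimes\mathbb C^n)$ with $\Gamma(u)\Xi=(\det u)^{2m}\Xi$.

By Howe duality, such vectors form a single irreducible representation of $U(4m)$, of dimension $d_n\le{\rm poly}(n)$. By Schur's lemma, its projector is

$$d_n\int d\phi\,|\phi^{(n)}\rangle\langle\phi^{(n)}|,$$

where $\phi$ runs over the $2m$-particle Slater determinants in $\mathbb C^{4m}$.

Let $\gamma_\phi$ be the 1RDM of $\phi$ on the first $2m$ modes, and put $\Delta_\phi=\max_H|\mathrm{Tr}\,H(\gamma_\phi-\nu\oplus\nu)|$. On one copy, $\hat H$ has spectrum in $[-1,1]$. Hoeffding's lemma and (A3), with an optimal choice of $H$ and $s$, give

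$$|\langle\Xi|\phi^{(n)}\rangle|^2\le\langle e^{s\hat H}\rangle_\Xi\,\langle e^{-s\hat H}\rangle_{\phi^{(n)}}\le e^{-n\Delta_\phi^2/4}.$$

Inserting the projector on both sides of $\langle\Xi|B^{\otimes k}|\Xi\rangle$ yields

$$\int du\,R(u)\le d_n^2\max_{\phi,\phi'}\;e^{-n\Delta_\phi^2/8}\,|\langle\phi|\phi'\rangle|^{n-k}\,|\langle\phi|B|\phi'\rangle|^k.\tag{A4}$$

Put $\theta^2=1-|\langle\phi|\phi'\rangle|^2$. Then $|\langle\phi|\phi'\rangle|^{n-k}\le e^{-n\theta^2/4}$ and

$$|\langle\phi|B|\phi'\rangle|\le|\langle\phi|B|\phi\rangle|+\theta\|B\|,\qquad\|B\|\le\delta^{-m}.$$

By Wick's theorem, $\langle\phi|B|\phi\rangle$ is a polynomial in $\gamma_\phi$, with coefficients bounded in terms of $m$ and $\delta$. At $\gamma_\phi=\nu\oplus\nu$ its value is

$$\prod_j\Big[\frac{\nu_j^2}{\tau_j}+\frac{(1-\nu_j)^2}{1-\tau_j}\Big]\le(1-2\delta)^{-m}.$$

Therefore $|\langle\phi|B|\phi'\rangle|\le(1-2\delta)^{-m}e^{c(\Delta_\phi+\theta)}$ for some $c=c(m,\delta)$. Maximizing (A4) over $\Delta_\phi$ and $\theta$ gives (A2) with $C=3c^2$. ∎

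### 4. Reflection

By Schur's lemma, the identity on $\mathcal F(V_i\otimes\mathbb C^n)$ equals $\sum_\lambda\dim W_\lambda\int dv\,\Pi_{\lambda,v}$. Here $\Pi_{\lambda,v}$ projects onto the highest-weight vectors of weight $\lambda$ for the orthonormal basis $v$ of $V_i$. At the cost of a factor ${\rm poly}(n)$ in $\Lambda_n$, we may therefore take each $y_i$ to be a unit highest-weight vector.

Apply Lemma 2 to each $y_i$, obtaining $\tau_i$ and $R_i(u)$. By Markov's inequality there is one $u$ for which every $R_i(u)$ is at most $q+1$ times its bound (A2). Replace all $y_i$ by $\Gamma(u)y_i$. This leaves the modulus of the overlap unchanged.

Next, split each $y_i$ according to the parity of its last $k$ copies. One of the $2^q$ resulting terms carries at least a fraction $2^{-q}$ of the overlap. Let $Y_i$ be the coefficient matrix of the selected component, with rows labeling the first $n-k$ copies and columns the last $k$. All parities are now fixed, so reordering modes produces only an overall sign. Since $T$ is real,

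$$\Lambda_n\le{\rm poly}(n)\,\big|\langle T^{(n-k)}|\textstyle\bigotimes_iY_i|T^{(k)}\rangle\big|^2.$$

Let $F_i$ be the transpose of $(\hat\tau_i^{\otimes k})^{-1/2}$, and put $X_i=Y_iF_iY_i^\dagger$. By Cauchy–Schwarz, the squared overlap is at most

$$\langle T^{(n-k)}|\textstyle\bigotimes_iX_i|T^{(n-k)}\rangle\;\langle T^{(k)}|\bigotimes_iF_i^{-1}|T^{(k)}\rangle.\tag{A5}$$

The second factor is at most one, by Lemma 1 applied to the $\tau_i^T$.

For the first factor, read the matrix $X_i$ as a vector on $2(n-k)$ copies. It has fixed parity on both halves. Since $T$ is real, the first factor is, up to sign, the overlap of $T^{(2n-2k)}$ with the wedge product of these vectors. It is thus at most $\Lambda_{2n-2k}^{1/2}\prod_i\|X_i\|_2$.

The matrix $Y_i^T\bar Y_i$ is one parity block of the marginal of $y_i$ on the last $k$ copies. Hence $\|X_i\|_2^2\le R_i(u)$. Altogether, with $M$ the number of modes of one copy,

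$$\Lambda_n\le{\rm poly}(n)\,\Lambda_{2n-2k}^{1/2}\,(1-2\delta)^{-Mk/2}\,e^{C'k^2/n},$$

where $C'$ is independent of $n$ and $k$. Taking $k=\lfloor\epsilon n\rfloor$ and $n\to\infty$ gives

$$\chi\le(1-\epsilon)\chi-\tfrac12\epsilon M\ln(1-2\delta)+C'\epsilon^2.$$

Subtract $(1-\epsilon)\chi$ and divide by $\epsilon$. Letting first $\epsilon\to0$ and then $\delta\to0$ yields $\chi\le0$. This proves Theorem 2. ∎

## Appendix B: Proof of the upper bound

Let $\rho$ be real, and write $S=S(\rho)$, $I=I(\rho)$ and $\omega=\bigotimes_i\rho_i$. We show that $E(\rho^{\otimes2n})\le nI+o(n)$.

### 1. A comparison state with polynomial fidelity

Permutations of $n$ copies act by real unitaries that are products over the parts. Their commutant is spanned by permutation averages of Majorana monomials. Up to sign, such an average depends only on how often each single-copy monomial occurs. The commutant therefore has dimension at most ${\rm poly}(n)$.

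The irreducible representations of the symmetric group are real. So, in a real basis, the $n$-copy space is $\bigoplus_\lambda\mathcal Q_\lambda\otimes\mathbb C^{d_\lambda}$ with $\sum_\lambda\dim\mathcal Q_\lambda\le{\rm poly}(n)$, and

$$\rho^{\otimes n}=\bigoplus_\lambda r_\lambda\otimes1,\qquad\omega^{\otimes n}=\bigoplus_{\lambda,w}w\,\Pi_{\lambda w}\otimes1.$$

Here $r_\lambda$ and the eigenprojectors $\Pi_{\lambda w}$ are real.

In the state $\rho^{\otimes n}$, the observable $-\frac1n\ln\omega^{\otimes n}$ concentrates at $S+I$. Also, the blocks with $d_\lambda<e^{n(S-\epsilon)}$ span too few dimensions to carry a nonvanishing probability. As there are only polynomially many pairs $(\lambda,w)$, one of them, with projector $\Pi$, satisfies

$$d_\lambda\mathrm{Tr}\,r_\lambda\Pi\ge1/{\rm poly}(n),\qquad w\,d_\lambda\ge e^{-nI-o(n)}.\tag{B1}$$

Write $|X\rangle=\sum_{ab}X_{ab}|a\rangle|b\rangle$. On $2n$ copies, start from $|\sqrt{\omega^{\otimes n}}\rangle$. Average it over permutations and over the local unitaries $(\omega^{\otimes n})^{it}$, $t\in\mathbb R$, both acting on the first $n$ copies. Schur orthogonality gives

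$$\sigma_0=\bigoplus_{\lambda,w}w\,|\Pi_{\lambda w}\rangle\langle\Pi_{\lambda w}|\otimes\frac{1\otimes1}{d_\lambda}.$$

Apart from reordering signs, this is a mixture of product vectors. Dephasing the $q$ local parities of the first half makes those signs constant on each component. It produces a state $\sigma\in\mathcal D_{\rm sep}$ with $\sigma_0\le2^q\sigma$.

Let $\xi$ be the normalized block of $\sigma_0$ selected in (B1). Then

$$\xi\le e^{nI+o(n)}\sigma.\tag{B2}$$

Because $r_\lambda$ is real, the fidelity of $\xi$ with $\rho^{\otimes2n}$ is

$$\big\|\sqrt\xi\sqrt{\rho^{\otimes2n}}\big\|_1=d_\lambda\sqrt{\frac{\mathrm{Tr}(\Pi r_\lambda)^2}{\mathrm{Tr}\,\Pi}}\ge\frac{d_\lambda\mathrm{Tr}\,r_\lambda\Pi}{\mathrm{Tr}\,\Pi}\ge\frac1{{\rm poly}(n)}.\tag{B3}$$

Finally, we dephase the total parity of each copy in both $\xi$ and $\sigma$. This preserves separability, (B2), and the lower bound in (B3).

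### 2. Amplifying the fidelity

This step is a quantum blowing-up argument by polynomial approximation [21]. Put $L=2n$ and order the modes copy by copy. Let $\psi$ purify $\rho$. By Uhlmann's theorem, $\xi$ has a purification $\Xi$ with $\eta=\langle\psi^{\otimes L}|\Xi\rangle\ge1/{\rm poly}(n)$.

With the Chebyshev polynomial $T_\ell$ of degree $\ell=\lceil L^{2/3}\rceil$, define

$$f(j)=T_\ell\Big(\frac{L+1-2j}{L-1}\Big)\Big/\,T_\ell\Big(\frac{L+1}{L-1}\Big).$$

Then $f(0)=1$ and $|f(j)|\le2e^{-2L^{1/6}}$ for $1\le j\le L$. Let $\mathcal N=\sum_c(1-|\psi\rangle\langle\psi|_c)$, and let $\rho'$ be the normalized physical marginal of $f(\mathcal N)\Xi$. Since $f(\mathcal N)\Xi$ differs from $\eta\,\psi^{\otimes L}$ by a superpolynomially small vector, $\|\rho'-\rho^{\otimes L}\|_1\to0$.

Expand

$$f(\mathcal N)=\sum_{|A|\le\ell}c_AZ_A,\qquad Z_A=\prod_{c\in A}\big(2|\psi\rangle\langle\psi|_c-1\big).$$

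For large $L$, Parseval's identity gives $\sum c_A^2\le1$. Hence

$$f(\mathcal N)|\Xi\rangle\langle\Xi|f(\mathcal N)\le\sum_AZ_A|\Xi\rangle\langle\Xi|Z_A.$$

The physical marginal of $Z_A\Xi$ agrees with $\xi$ outside $A$. It is therefore at most $4^{M|A|}\mathcal R_A(\xi)$, where $\mathcal R_A$ replaces the copies in $A$ by the maximally mixed state.

Since $\sigma$ commutes with the parity of each copy, $\mathcal R_A(\sigma)$ is an average of conjugates of $\sigma$ by Majorana monomials. These map product vectors to product vectors, so $\mathcal R_A(\sigma)$ is separable. There are only $e^{o(n)}$ sets $A$. Together with (B2), this gives

$$\rho'\le e^{nI+o(n)}\sigma'$$

for some $\sigma'\in\mathcal D_{\rm sep}$, and therefore $E(\rho')\le nI+o(n)$.

By Lemma 7 of Ref. [22], two states at trace distance $\epsilon$ differ in $E$ by at most $\epsilon\,LM\ln2+(1+\epsilon)\,h\big(\epsilon/(1+\epsilon)\big)$. Thus $E(\rho^{\otimes2n})\le nI+o(n)$, which completes the proof of Theorem 1. ∎
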